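# Symplectic cohomology with support under change of the symplectic form, without asphericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Sun proved that symplectic cohomology with support on a compact set is the same for two symplectic forms that are aspherical, adjacent, and comparable near the set. We prove this invariance on all closed semipositive manifolds, along paths of forms and over the Novikov ring. The forms may also change inside the set. We obtain invariance of spectral invariants, heaviness and superheaviness as well. Without comparability, we prove a change-of-variables formula over a several-variable Novikov ring, as proposed by Sun. Aspherical examples show that neither comparability nor the connecting path can be dropped.

## 1. Introduction

Let $M$ be a closed connected $2n$-manifold, $K\subset M$ a compact set, and $\partial K=K\setminus\operatorname{int}K$. We write $SH(K,\omega)$ for Varolgunes' symplectic cohomology with support [Va], built from contractible orbits. It is a module over the Novikov ring $\Lambda_0$, and we put $SH(K,\omega;\Lambda)=SH(K,\omega)\otimes\Lambda$. If $\omega$ is aspherical, meaning that it vanishes on $\pi_2(M)$, there is also an action-completed version $SH^{\rm act}(K,\omega)$. Section 2 recalls the definitions.

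### Previous results

Two symplectic forms are *adjacent* if they tame a common almost complex structure. For an open set $U$, forms $\omega,\omega'$ are *$U$-comparable* if they agree on $U$ and, for every sequence of discs $u_k$ with boundary in $U$,
$$\int u_k^*\omega\to+\infty\iff\int u_k^*\omega'\to+\infty .$$
The best invariance theorem for general compact sets that I know of is the following.

**Theorem** (Sun [Su, Theorem 1.3]). *If $\omega,\omega'$ are aspherical, adjacent, and $U$-comparable for a neighbourhood $U$ of $K$, then $SH^{\rm act}(K,\omega)\cong SH^{\rm act}(K,\omega')$ as groups.*

Sun states the invariance of heaviness as an expectation, and proposes finding a change-of-variables formula over several-variable Novikov rings [Su, §1.1]. He also gives an example on $S^2$ to indicate that asphericity is needed. The forms in that example have different total areas, so they are not comparable (Lemma 1 below).

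There are several related results.

- Zhang [Zh] proved continuity of spectral invariants in $\omega$ when $\pi_2(M)=0$, and semicontinuity in general. His Hamiltonian is fixed, and the allowed perturbation depends on it.
- McLean [Mc] used several-variable Novikov rings for Liouville domains in Calabi–Yau manifolds.
- Ritter [Ri] and Benedetti–Ritter [BR] related deformations of convex manifolds to twisted coefficients.
- Independence of the ambient manifold is known for spectral invariants on incompressible contact-type domains in aspherical manifolds [GT], and for symplectic cohomology under complete embeddings [GV].

### New results

A form $\omega$ is *semipositive* if no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-n\le c_1(A)<0$. This includes aspherical, monotone and Calabi–Yau manifolds, and every symplectic manifold of dimension at most six. From now on, $U$ is a nonempty open set containing $\partial K$. It need not contain $K$.

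**Theorem A (invariance).** *Let $(\omega_\tau)_{\tau\in[0,1]}$ be a $C^0$-continuous path of symplectic forms, each $U$-comparable to $\omega_0$, with $\omega_0$ semipositive.*

1. *$SH(K,\omega_0)\cong SH(K,\omega_1)$ as graded $\Lambda_0$-modules. If $\omega_0$ is aspherical, then also $SH^{\rm act}(K,\omega_0)\cong SH^{\rm act}(K,\omega_1)$.*
2. *Let $G:S^1\times M\to\mathbb R$ have all $dG_t$ supported in a compact subset of $U$. Then the spectral invariants satisfy $c(a;G,\omega_0)=c(a;G,\omega_1)$ for all nonzero $a\in H^*(M;\Lambda)$.*
3. *The quantum products agree. For every nonzero idempotent $e$, the set $K$ is $e$-heavy (respectively $e$-superheavy) for $\omega_0$ if and only if it is so for $\omega_1$.*

The segment between two adjacent comparable forms is such a path, so Theorem A contains Sun's theorem.

For a new example, let $M$ be a blow-up of $T^4$ and $U$ a smoothly embedded ball. Let $\sigma$ be a closed form vanishing on $U$, with nonzero class pulled back from $T^4$. Theorem A applies to $\omega+\tau\sigma$ for as long as this form stays nondegenerate. These forms are neither aspherical nor cohomologous.

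The next theorem assumes neither asphericity nor comparability. Let $\mathbf R$ be the ring of series $\sum_j c_jT_0^{\lambda_{j0}}\cdots T_m^{\lambda_{jm}}$ with all $\lambda_{ji}\ge0$ and $\min_i\lambda_{ji}\to\infty$.

**Theorem B (change of variables).** *Let $\omega_0,\dots,\omega_m$ be semipositive forms that agree on $U$ and tame a common almost complex structure. Let $\Delta$ be their convex hull. There is a single complex $\mathbf C$ of free $\mathbf R$-modules such that, for every convex combination $\Omega=\sum a_i\omega_i$,*
$$SH(K,\Omega)\cong H\big(\widehat{\mathbf C\otimes_{\mathbf R}\Lambda_0}\big),\qquad T_i\mapsto T^{a_i}.$$
*The complex $\mathbf C\otimes_{\mathbf R}\Lambda_0$ is a fixed Floer telescope of $(K,\omega_0)$ in which the weight of each solution $u$ is multiplied by $T^{\int u^*(\Omega-\omega_0)}$.*

Parts 1 and 2 of the next corollary give invariance for forms that need not be comparable.

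**Corollary C.**

1. *Let $\partial K$ be a nonempty closed submanifold, and $\omega_\tau$ a smooth path with $\omega_0$ semipositive. If every disc with boundary on $\partial K$ has area independent of $\tau$, then conclusions 1 and 3 of Theorem A hold. The forms need not agree on any open set.*
2. *Let $K$ be a smooth domain with an outer collar $\partial K\times[0,1)\subset U$. Let $\omega_\tau$ be a continuous path that is constant on $U$, with $\omega_0$ semipositive. Suppose that all spheres, and all discs bounded by possibly multiply covered closed characteristics of the collar levels, have area independent of $\tau$. Then conclusion 1 of Theorem A holds.*
3. *In Theorem B, suppose the $\omega_i$ agree on $\pi_2(M)$, and work over $\mathbb Q$. Then $\{\Omega\in\Delta: SH(K,\Omega;\Lambda)\neq0\}$ is closed.*

**Theorem D (sharpness).** *Work over $\mathbb Q$. There is a closed aspherical symplectic four-manifold $(M,\omega)$ with the following properties.*

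1. *There is a segment $\omega_\tau=\omega+\tau\sigma$, $\tau\in[0,1]$, of adjacent aspherical forms such that every closed set $Z\subset[0,1]$ equals $\{\tau: SH(K,\omega_\tau;\Lambda)\ne0\}$ for some compact $K$ near which $\sigma=0$.*
2. *There are a Lagrangian torus $L$, a neighbourhood $U$ of $L$, and a diffeomorphism $\phi$ isotopic to the identity such that $\omega$ and $\phi^*\omega$ are $U$-comparable, but $SH(L,\omega;\Lambda)\neq0$ and $SH(L,\phi^*\omega;\Lambda)=0$.*

*Both statements also hold for $SH^{\rm act}$.*

### Method and scope

Sun uses Hamiltonians that are constant where the forms differ, and discards their degenerate orbits by action. With spheres of nonzero area, recapping prevents this.

We tilt these Hamiltonians by a small function with no critical points in that region. The two Floer equations then differ. However, the negative Floer operator of one form is a pseudo-gradient for the action of the other, *uniformly in the Hamiltonian* (Lemma 3). This uniformity lets us treat an entire cofinal sequence at once.

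Estimates of this kind for a fixed Hamiltonian go back to Lê–Ono [LO] and are used in [Zh]. Fixing the curves and changing their weights is in the spirit of Fukaya's trick.

Semipositivity is used only to count solutions by classical transversality. The estimates hold on every closed manifold, but I do not claim the extension to virtual counts. I also do not address the product on $SH$.

## 2. Conventions and two elementary lemmas

Fix a commutative ground ring, assumed to be a field whenever spectral invariants appear. The ring $\Lambda$ consists of series $\sum c_jT^{\lambda_j}$ with $\lambda_j\to\infty$, and $\Lambda_0$ is the subring with all $\lambda_j\geq0$. Hamiltonian vector fields are defined by $dH=\omega(X^\omega_H,\cdot)$.

We use the Floer theory of Hofer–Salamon [HS], with a generic time-independent $J$ and generic Hamiltonians. As in [Su], $J$ is only required to be tame; see [FHS, Remark 5.3]. Complexes are $\mathbb Z/2$-graded. All our maps also respect the grading modulo twice the minimal Chern number.

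For a cylinder $u$ from an orbit $x_-$ of $H^-$ to an orbit $x_+$ of $H^+$, and a closed two-form $\Omega$, put
$$E_\Omega(u)=\int u^*\Omega+\int_{S^1}H^+_t(x_+)\,dt-\int_{S^1}H^-_t(x_-)\,dt .$$
The complex $CF(H,\omega)$ is the free $\Lambda_0$-module on the contractible one-periodic orbits. Differentials and continuation maps count solutions with weight $T^{E_\omega(u)}$.

An *acceleration datum* for $K$ is a sequence $H_1<H_2<\cdots$ of regular Hamiltonians, joined by regular monotone homotopies, that tends to $0$ on $K$ and to $+\infty$ elsewhere. For complexes $C_k$ and chain maps $h_k:C_k\to C_{k+1}$, the *telescope* is the cone of $1-h$ on $\bigoplus C_k$. With $C_k=CF(H_k,\omega)$,
$$SH(K,\omega)=H(\widehat{\rm tel}),\qquad \widehat{\rm tel}=\varprojlim_{E\to\infty}{\rm tel}/T^E{\rm tel}.$$
This is independent of the datum [Va].

If $\omega$ is aspherical, then $E_\omega(u)=\mathcal A(x_+)-\mathcal A(x_-)$, where $\mathcal A(x)=\int H_t(x)\,dt+\int_{\rm cap}\omega$. To define $SH^{\rm act}$, set $T=1$ and complete with respect to the subcomplexes spanned by generators of action at least $E$.

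The spectral invariant $c(a;H,\omega)$ is the supremum of the valuations of cycles in $CF(H,\omega)\otimes\Lambda$ representing the PSS image [PSS] of $a$. It is monotone and $1$-Lipschitz in $H$ for the $C^0$-norm, so it extends to all $H$ [MSV, §2.1].

For an idempotent $e$ and $F\in C^\infty(M)$, put $\zeta_e(F)=\lim_k c(e;kF,\omega)/k$. The set $K$ is *$e$-heavy* if $\zeta_e(F)\le\max_KF$ for all $F$, and *$e$-superheavy* if $\zeta_e(F)\ge\min_KF$ for all $F$ [EP, MSV]. "Heavy" means $1$-heavy. By [MSV, Theorem 1.7 and §2.2], over $\mathbb Q$,
$$SH(K,\omega;\Lambda)\ne0\iff K\text{ is heavy}\iff c(1;F,\omega)\le\max_KF\ \text{ for all }F. \tag{1}$$

**Lemma 1.** *Two forms that agree on $U$ are $U$-comparable if and only if they give the same area to every disc with boundary in $U$. In that case they agree on $\pi_2(M)$.*

*Proof.* Equal areas clearly imply comparability.

Conversely, suppose $\int u^*(\omega'-\omega)=\delta\neq0$. Reversing orientation if necessary, assume $\delta>0$. For the disc $z\mapsto u(z^k)$ the difference of areas is $k\delta$. By attaching an annulus in $U$ that inserts small circles into the boundary loop, we can change both areas by the same arbitrary real number. This gives discs $u_k$ with $\omega$-area $0$ and $\omega'$-area $k\delta$, so the forms are not comparable.

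Finally, every sphere is homotopic to one through a point of $U$, and such a sphere is a disc with constant boundary in $U$. ∎

**Lemma 2.** *Let $(C_k,h_k)$ and $(C'_k,h'_k)$ be sequences of complexes with decreasing filtrations $F^E$ and filtered chain maps. Suppose filtered chain maps $\varphi_k:C_k\to C'_k$ and $\psi_k:C'_k\to C_{k+1}$ satisfy $\psi_k\varphi_k\simeq h_k$ and $\varphi_{k+1}\psi_k\simeq h'_k$ through filtered homotopies. Then the completed telescopes are quasi-isomorphic.*

*Proof.* We have $\varphi_{k+1}h_k\simeq\varphi_{k+1}\psi_k\varphi_k\simeq h_k'\varphi_k$. The $\varphi_k$ and these homotopies define a filtered map $\Phi$ of telescopes.

Modulo $F^E$, the cohomology of the first telescope is $\varinjlim H(C_k/F^E)$, and likewise for the second. On these limits $\Phi$ induces the map given by the $\varphi_k$, whose inverse is given by the $\psi_k$.

Thus the cones of $\Phi$ modulo $F^E$, for $E\in\mathbb N$, form a tower of acyclic complexes with surjective transition maps. Its inverse limit is acyclic [We, Theorem 3.5.8]. ∎

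## 3. A uniform estimate

In Sections 3 and 4 we work under the hypotheses of Theorem B. We assume $U\ne M$, since otherwise all the forms coincide.

Fix a generic $J$ tamed by all the $\omega_i$; this is possible because taming is an open condition. Every $\Omega\in\Delta$ tames $J$. It is also semipositive, because $\Omega(A)>0$ forces some $\omega_i(A)>0$. Fix a $J$-invariant metric and $c>0$ such that
$$\Omega(v,Jv)\ge 2c|v|^2\qquad\text{for all }\Omega\in\Delta .$$

Choose a compact neighbourhood $S$ of $M\setminus U$ and an open set $V\supset S$ with $\overline V\cap\partial K=\emptyset$ and $\overline V\neq M$. The set $V$ can be an arbitrarily small neighbourhood of $M\setminus U$.

Choose $f\in C^\infty(M)$ with no critical point in $\overline V$. To get one, move the critical points of a Morse function into $M\setminus\overline V$ by a diffeomorphism.

Let $0<\eta<\min(1,\min_{\overline V}|df|)$. Call $H:S^1\times M\to\mathbb R$ **admissible** if, for some $\epsilon\in(0,\eta)$,
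$$|dH_t-\epsilon\,df|<\eta\epsilon\quad\text{on }S^1\times\overline V .$$
This condition is $C^1$-open and imposes nothing outside $\overline V$. Below, $\|\cdot\|$ is the $L^2$-norm.

**Lemma 3.** *If $\eta$ is small enough, there is $\kappa\in(0,c]$ with the following property. For every admissible $H$, all $\nu,\Omega\in\Delta$, and every smooth loop $\gamma$,*
$$\int_{S^1}\Omega\big(\dot\gamma-X_H^\Omega,\ J(\dot\gamma-X_H^\nu)\big)\,dt\ \ge\ \kappa\,\|\dot\gamma-X_H^\nu\|^2 . \tag{2}$$
*Moreover, no one-periodic orbit of $X_H^\nu$ meets $S$.*

*Proof.* Write $w=\dot\gamma-X_H^\nu$ and $w'=\dot\gamma-X^\Omega_H$, and let $Q$ be the left side of (2). All constants below, including those in $O(\cdot)$, are independent of $\eta,\epsilon,H,\gamma,\nu,\Omega$.

On $V$, both Hamiltonian vector fields are $O(\epsilon)$. Off $S$ they coincide. Hence $w'-w=O(\epsilon)$ everywhere, and
$$Q\ge 2c\|w\|^2-C_1\epsilon\|w\|$$
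for some $C_1>0$. Put $\ell=C_1/c$. There are three cases.

*Case 1: $\gamma$ misses $S$.* Then $w'=w$, so $Q\ge2c\|w\|^2$.

*Case 2: $\|w\|\ge\ell\epsilon$.* Then $Q\ge c\|w\|^2$.

*Case 3: $\gamma$ passes through a point $p\in S$, and $\|w\|<\ell\epsilon$.* While $\gamma$ stays in $V$ we have $|\dot\gamma|\le|w|+O(\epsilon)$, so it travels a distance $O(\epsilon)$. For small $\eta$ this is less than $\operatorname{dist}(S,M\setminus V)$. Therefore the whole loop lies within $O(\epsilon)$ of $p$, and $\|\dot\gamma\|=O(\epsilon)$.

Work in normal coordinates at $p$. Put
$$\xi=X^\nu_f(p),\qquad \xi'=X^\Omega_f(p),\qquad b=\Omega_p(\cdot,J_p\cdot).$$
Along $\gamma$ we have $\Omega(\cdot,J\cdot)=b+O(\epsilon)$. Since $\epsilon<\eta$, we also have $X_H^\nu=\epsilon\xi+O(\eta\epsilon)$ and $X^\Omega_H=\epsilon\xi'+O(\eta\epsilon)$. Thus
$$Q=\int b(\dot\gamma-\epsilon\xi',\dot\gamma-\epsilon\xi)\,dt+O(\eta\epsilon^2)
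=\int b(\dot\gamma,\dot\gamma)\,dt+\epsilon^2\,b(\xi',\xi)+O(\eta\epsilon^2).$$
The cross terms vanish because $\int\dot\gamma\,dt=0$ in the chart. The first term is nonnegative. For the second,
$$b(\xi',\xi)=\Omega(\xi',J\xi)=df(J\xi)=\nu(\xi,J\xi)\ge2c|\xi|^2\ge 2c_1 ,$$
where $c_1>0$ is uniform because $df\ne0$ on the compact set $S$. For small $\eta$ we obtain
$$Q\ge c_1\epsilon^2\ge c_1\ell^{-2}\|w\|^2 .$$

So (2) holds with $\kappa=\min(c,c_1\ell^{-2})$. An orbit meeting $S$ would fall under Case 3 with $w=0$, hence $Q=0$. This contradicts $Q\ge c_1\epsilon^2$. ∎

We fix such $\eta$ and $\kappa$.

## 4. Floer theory with two forms

A **datum** is a pair $D=(H,\nu)$, where $\nu\in\Delta$ and $H$ is admissible and regular for $(\nu,J)$ in the sense of [HS]. Regularity means:

- the orbits are nondegenerate and avoid the $J$-spheres of Chern number at most one;
- the Floer trajectories are cut out transversally;
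- trajectories of index at most two avoid the $J$-spheres of Chern number zero.

Regular Hamiltonians are $C^\infty$-dense. For a datum we write
$$Y=X_H^\nu,\qquad \rho(H)=\max_{S^1\times S}|dH_t|>0 .$$

Call $G$ **flat** if $dG_t=0$ on $\overline V$ for all $t$. If $G$ is flat, then $G+\epsilon f$ is admissible for small $\epsilon>0$. Hence, for each $\nu$, there are data $(H,\nu)$ with $H$ arbitrarily $C^1$-close to $G$, and so with $\rho(H)$ arbitrarily small.

Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$, with $\beta'>0$ on $(0,1)$. Let $D^0,D^1,D^2$ be data, possibly with different forms. Put $\rho_{ij}=\max(\rho(H^i),\rho(H^j))$. For $R\ge0$ set
$$\begin{aligned}
H_s&=H^0+\beta(s)(H^1-H^0)+\beta(s-R)(H^2-H^1),\\
Y_s&=Y^0+\beta(s)(Y^1-Y^0)+\beta(s-R)(Y^2-Y^1)+P_s+P'_{s-R}.
\end{aligned}$$
Here $P,P'$ are $(s,t)$-dependent vector fields, compactly supported in $0<s<1$, with $|P|<\rho_{01}$ and $|P'|<\rho_{12}$. We consider finite-energy solutions of
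$$\partial_su+J(\partial_tu-Y_s(u))=0 . \tag{3}$$

We call (3) the *two-step equation*. Omitting the terms that contain $R$ gives the *one-step equation* from $D^0$ to $D^1$. The *zero-step equation* is the Floer equation of $D^0$.

For PSS maps we also allow $D^0$ to be *trivial*: $H^0=0$, $Y^0=0$ and $\rho(H^0)=0$. In that case solutions extend over $s=-\infty$.

**Lemma 4.** *There is $B>0$, independent of the data and of $R$, such that for every $\Omega\in\Delta$ every solution of a $j$-step equation satisfies*
$$E_\Omega(u)\ \ge\ \kappa\|\partial_su\|^2+\sum_{i=0}^{j-1}\Big(\min(H^{i+1}-H^i)-B\rho_{i,i+1}^2\Big).$$

*Proof.* We treat $j=2$; the other cases follow by omitting terms. Put $w=\partial_tu-Y_s$ and $w'=\partial_tu-X^\Omega_{H_s}$, so that $\partial_su=-Jw$. Differentiating $H_s(u)$ in $s$ gives
$$E_\Omega(u)=\iint\Big(\Omega(\partial_su,\partial_tu)+dH_s(\partial_su)+(\partial_sH_s)(u)\Big)
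=\iint\Omega(w',Jw)+\iint(\partial_sH_s)(u).$$
The last integral is at least $\min(H^1-H^0)+\min(H^2-H^1)$.

Let $I=[0,1]$ and $I'=[R,R+1]$. If $s\notin I\cup I'$, then $(H_s,Y_s)=(H^i,Y^i)$ for some $i$. Lemma 3 then gives
$$\int\Omega(w',Jw)\,dt\ge\kappa\int|w|^2dt .$$
For the trivial datum this inequality is immediate.

Now let $s\in I\cup I'$. The field $Y^i-X^\Omega_{H^i}$ vanishes off $S$ and has norm at most $C\rho(H^i)$ on $S$. Apart from the perturbations, $w'-w$ is a convex combination of these fields. Only $i=0,1$ occur on $I\setminus I'$, and only $i=1,2$ occur on $I'\setminus I$. Hence
$$|w'-w|\le C'\big(\rho_{01}\mathbf 1_I(s)+\rho_{12}\mathbf 1_{I'}(s)\big).$$
By Young's inequality, for a uniform constant $B$,
$$\Omega(w',Jw)\ge 2c|w|^2-C''|w'-w||w|\ge c|w|^2-B\big(\rho_{01}^2\mathbf 1_I+\rho_{12}^2\mathbf 1_{I'}\big).$$
Integrate, using that $I$ and $I'$ have length one and that $|w|=|\partial_su|$. ∎

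Write $D^0\prec D^1$ if $\min(H^1-H^0)>B\rho_{01}^2$. This relation is transitive, because $\rho_{02}\le\max(\rho_{01},\rho_{12})$.

**Proposition 5.** *Fix $\Omega\in\Delta$, and count rigid solutions with signs and with weights $T^{E_\Omega(u)}$.*

1. *The Floer equation of a datum $D$ defines a complex $CF(D;\Omega)$ of free $\Lambda_0$-modules.*
2. *If $D^0\prec D^1$, a generic one-step equation defines a chain map $\Phi_{01}:CF(D^0;\Omega)\to CF(D^1;\Omega)$ over $\Lambda_0$.*
3. *If $D^0\prec D^1\prec D^2$, then $\Phi_{12}\Phi_{01}\simeq\Phi_{02}$ over $\Lambda_0$, for any such generic choices.*
4. *There are PSS maps $H^*(M;\Lambda)\to H(CF(D;\Omega)\otimes\Lambda)$ that commute with the maps $\Phi$.*

*The solutions counted do not depend on $\Omega$. For data with a common form $\nu$, they can be taken to be the solutions counted in the ordinary Floer theory of $\nu$, with monotone homotopies.*

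*Proof.* We check that the classical constructions of [HS] and [PSS] apply to (3).

*Ends and necks.* Outside $(I\cup I')\times S^1$, equation (3) is the ordinary Floer equation of one of the data, for that datum's own form. So exponential decay, the Fredholm property, orientations, and breaking and gluing along orbits are the classical ones. All orbits lie in $U$ by Lemma 3, and all the forms tame $J$. Hence indices do not depend on the form.

*Compactness.* On $(I\cup I')\times S^1$, equation (3) is a Cauchy–Riemann equation for $J$ with a smooth inhomogeneous term. Gromov's graph construction applies whether or not this term is Hamiltonian. Therefore a bound on $\|\partial_su\|$ gives compactness up to breaking and bubbling of $J$-spheres. By Lemma 4, a bound on $E_\Omega(u)$ gives such a bound, uniformly in $R$.

*Transversality and bubbles.* Zero-step equations are regular by assumption. For the others, generic small $P,P'$ give transversality, including transversality to the evaluation maps of simple $J$-spheres. The dimension count of [HS] then excludes bubbling in moduli spaces of dimension at most one. That count uses only indices, the regularity of simple spheres, and the absence of $J$-spheres of negative Chern number.

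As usual, perturbations that are Hamiltonian for one fixed form already suffice for transversality. We use these when the data have a common form $\nu$. Small ones preserve monotonicity, because $\beta'>0$ on $(0,1)$. This proves the last assertion of the proposition.

*Weights.* The quantity $E_\Omega$ is constant on components of moduli spaces and additive under gluing. By compactness, only finitely many rigid solutions have $E_\Omega$ below a given bound. By Lemma 4 and the definition of $\prec$, all exponents in parts 1–3 are nonnegative.

Counting ends of one-dimensional moduli spaces now proves parts 1 and 2.

For part 3, use the two-step equations parametrized by $R\in[0,\infty)$, with $P,P'$ depending generically on $R$. For large $R$, let them be the perturbations defining $\Phi_{01}$ and $\Phi_{12}$. At $R=0$, let $P+P'$ be the perturbation defining $\Phi_{02}$. This respects the size bounds, since $\rho_{02}\le\max(\rho_{01},\rho_{12})$. The boundary at $R=0$ gives $\Phi_{02}$, the end $R\to\infty$ gives $\Phi_{12}\Phi_{01}$, and the other ends give the homotopy terms.

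For part 4, take $D^0$ trivial, and constrain $u(-\infty)$ by half gradient lines of a fixed Morse–Smale pair, as in [PSS]. Lemma 4 gives $E_\Omega(u)\ge\kappa\|\partial_su\|^2-\text{const}$, which suffices over $\Lambda$. The arguments for parts 2 and 3 then define the PSS maps and prove their compatibility with $\Phi$. ∎

## 5. Proofs of Theorems A and B and Corollary C

### Proof of Theorem B

The set $W=K\cup(M\setminus\overline V)$ is an open neighbourhood of $K$, because $\partial K\cap\overline V=\emptyset$. Choose smooth functions $0\le\chi_1\le\chi_2\le\dots\le1$ that tend to $1$ off $K$. We require each to vanish near $K$ and to equal $1$ outside a compact subset of $W$. Then
$$G_k=k\chi_k-1/k$$
is a strictly increasing sequence of flat functions that tends to $0$ on $K$ and to $+\infty$ elsewhere. Any sequence with these properties will do.

Choose data $D_k=(H_k,\omega_0)$ with $H_k$ so $C^1$-close to $G_k$ that $\|H_k-G_k\|_{C^0}\to0$ and
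$$\delta_k:=\min(H_{k+1}-H_k)>2B\max\big(\rho(H_k),\rho(H_{k+1})\big)^2 .$$
Then $D_k\prec D_{k+1}$. With the one-step equations of Proposition 5, these form an ordinary acceleration datum for $(K,\omega_0)$.

Let $\mathbf C$ be its telescope, with each solution weighted by $\prod_iT_i^{E_{\omega_i}(u)}$. Lemma 4 gives $\min_iE_{\omega_i}(u)\ge\kappa\|\partial_su\|^2$, so all matrix entries lie in $\mathbf R$. The differential squares to zero because the usual cancellations take place within each homotopy class.

Fix $\Omega=\sum a_i\omega_i$. Since $E_\Omega=\sum a_iE_{\omega_i}$, the complex $\mathbf C\otimes_{\mathbf R}\Lambda_0$ is the telescope of the complexes $CF(D_k;\Omega)$.

Let $H'_k$ be a small perturbation of $H_k+\delta_k/2$ that is regular for $\Omega$, and put $D'_k=(H_k',\Omega)$. By the choice of $\delta_k$,
$$D_k\prec D_k'\prec D_{k+1}.$$
In particular, the $D'_k$ form an ordinary acceleration datum for $(K,\Omega)$. Proposition 5 gives maps
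$$CF(D_k;\Omega)\to CF(D_k';\Omega)\to CF(D_{k+1};\Omega)$$
that satisfy the hypotheses of Lemma 2, with $F^E$ the multiples of $T^E$. So the two completed telescopes are quasi-isomorphic, and the second computes $SH(K,\Omega)$. ∎

### Proof of Theorem A

By Lemma 1, any two forms on the path are $U$-comparable and agree on $\pi_2(M)$. They have the same $c_1$, so all are semipositive. Nearby forms are adjacent. After subdividing the path, we may therefore assume that $\omega_0$ and $\omega_1$ are adjacent and use the constructions above.

*Part 1.* Every orbit of every datum lies in $U$, by Lemma 3. So Lemma 1 gives
$$\text{every cap of every orbit used has the same area for }\omega_0\text{ and }\omega_1. \tag{4}$$
The area of a cylinder between contractible orbits is the difference of the areas of two caps. Thus $E_{\omega_0}(u)=E_{\omega_1}(u)$ for all solutions. The two specializations of $\mathbf C$ coincide, and Theorem B gives the isomorphism of $\Lambda_0$-modules.

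In the aspherical case, (4) says that the two actions agree on all generators. Each weight $E_{\omega_1}(u)\ge0$ is a difference of actions. After setting $T=1$, all maps and homotopies in the proof of Theorem B therefore preserve the action filtration. Lemma 2, applied to this filtration, gives the statement for $SH^{\rm act}$.

*Part 2.* Choose $V$ small enough that $G$ is flat. We prove an inequality for any $\nu,\Omega\in\Delta$ that agree on $\pi_2(M)$.

Given $\delta>0$, choose a datum $D=(H,\nu)$ with $|H-G|<\delta$ and $B\rho(H)^2<\delta$. This choice does not depend on $\Omega$. For an orbit $x$ of $D$, the number
$$p(x)=\int_{\rm cap}(\Omega-\nu)$$
is independent of the cap. The map $x\mapsto T^{p(x)}x$ is a chain isomorphism
$$CF(D;\nu)\otimes\Lambda\to CF(D;\Omega)\otimes\Lambda .$$
It commutes with the PSS maps, and it changes valuations by at most $\max_x|p(x)|$.

A small perturbation $H'$ of $H+\delta$ gives a datum $D'=(H',\Omega)$ with $D\prec D'$ and $|H'-G|<2\delta$. The map $CF(D;\Omega)\to CF(D';\Omega)$ commutes with PSS. It is defined over $\Lambda_0$, so it does not decrease valuations. Together with the Lipschitz property, this gives
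$$c(a;G,\Omega)\ \ge\ c(a;G,\nu)-\max_x|p(x)|-3\delta . \tag{5}$$
For comparable forms $p=0$. Let $\delta\to0$, and then exchange the two forms.

*Part 3.* The quantum products can be computed with the same $J$, and sphere areas agree. So the products coincide.

Suppose $K$ is $e$-heavy for $\omega_0$. Let $F\in C^\infty(M)$ and $\delta>0$. The set $(K\cup U)\cap\{F<\max_KF+\delta\}$ is an open neighbourhood of $K$. Choose $\chi:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact subset of this neighbourhood. For large $C$,
$$G=\max_KF+\delta+C\chi\ \ge F, \tag{6}$$
and $dG$ has compact support in $U$. By monotonicity and part 2,
$$\zeta_e^{\omega_1}(F)\le\zeta_e^{\omega_1}(G)=\zeta_e^{\omega_0}(G)\le\max_KF+\delta .$$
Hence $K$ is $e$-heavy for $\omega_1$. For superheaviness, argue in the same way with a function $\min_KF-\delta-C\chi\le F$. The converses follow by symmetry. ∎

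### Proof of Corollary C

*Part 1.* Put $N=\partial K$. Small discs inside $N$ show that $\partial_\tau\omega_\tau$ pulls back to zero on $N$. On a tubular neighbourhood, the radial homotopy operator gives $\partial_\tau\omega_\tau=d\alpha_\tau$, where $\alpha_\tau$ vanishes at every point of $N$.

Cut off the Moser vector field of $\alpha_\tau$ and integrate it. This gives an isotopy $\psi_\tau$ that fixes $N$ pointwise and satisfies $\psi_\tau^*\omega_\tau=\omega_0$ on a smaller tubular neighbourhood $U$. The isotopy preserves each component of $M\setminus N$, so it preserves $K$.

A disc with boundary in $U$ extends, by an annulus in $U$, to a disc $u$ with boundary on $N$. The disc $\psi_\tau u$ is homotopic to $u$ relative to the boundary, so
$$\int u^*\psi_\tau^*\omega_\tau=\int u^*\omega_\tau=\int u^*\omega_0 .$$
Thus Theorem A applies to the path $\psi_\tau^*\omega_\tau$.

*Part 2.* Reduce to adjacent forms as before. In the proof of Theorem B, take $G_k$ to be a function of the collar coordinate, locally constant off the collar. Its orbits are constant or cover closed characteristics of collar levels.

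If $H_k$ is $C^1$-close enough to $G_k$, then by Arzelà–Ascoli each orbit of $H_k$ is $C^0$-close to an orbit of $G_k$. The orbits of $H_k$ lie in $M\setminus S$, which has compact closure in $U$. So each is homotopic inside $U$ to an orbit of $G_k$. The same holds for $H'_k$. The hypothesis now gives (4), which is all that the proof of Theorem A(1) used.

*Part 3.* Suppose $SH(K,\nu;\Lambda)=0$. By (1) and the construction (6), there is a function $G$ with $dG$ compactly supported in $U$ and $c(1;G,\nu)>\max_KG$. Choose $V$ so that $G$ is flat, and fix $\delta>0$ less than a quarter of this gap.

The datum in (5) has finitely many orbits, so $\max_x|p(x)|\to0$ as $\Omega\to\nu$. Hence $c(1;G,\Omega)>\max_KG$ for all $\Omega$ near $\nu$. By (1), $SH(K,\Omega;\Lambda)=0$ for these $\Omega$. ∎

**Example.** Part 2 goes beyond comparability even for aspherical forms. Let $K\subset U$ be standard disc-bundle neighbourhoods of a smooth ample curve in an abelian surface $M$. The characteristics are fibre circles, which bound discs in $U$. So part 2 applies to $\omega+\tau\sigma$ for every small closed $\sigma$ vanishing on $U$.

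Such $\sigma$ exist with $[\sigma]\ne0$, since $b_2(M)=6$ and $b_2(U)=1$. The map $\pi_1(U)\to\pi_1(M)$ is onto, so discs generate $H_2(M,U)$ by the relative Hurewicz theorem. By Lemma 1, these forms are not comparable.

## 6. Proof of Theorem D

We work over $\mathbb Q$. Besides (1), we use the following known facts. Facts (a)–(c) come from work of Varolgunes and Tonkonog–Varolgunes, and are stated in this form in [DGPZ, §1.3].

- **(a)** $SH(K;\Lambda)$ is a unital algebra, restrictions are unital algebra maps, and $SH(M;\Lambda)=QH(M)$.
- **(b)** If $K$ is displaceable, then $SH(K;\Lambda)=0$.
- **(c)** There is a Mayer–Vietoris sequence for preimages of closed sets under a smooth map $M\to\mathbb R^2$ with Poisson commuting components.
- **(d)** A compact domain has $SH(\,\cdot\,;\Lambda)\neq0$ if its interior contains a Lagrangian two-sphere bounding no nonconstant holomorphic disc [TV, Theorem 1.2(6)].

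**Reduction for $SH^{\rm act}$.** For aspherical $\omega$, the differential on $\widehat{\rm tel}\otimes\Lambda$ preserves the number $\lambda-\mathcal A(x)$ attached to a term $T^\lambda x$. The series in which this number is always zero form a direct summand, and this summand is the action-completed telescope. It contains the PSS cycle of $1$, which represents the unit [MSV, Theorem 2.20]. So $SH^{\rm act}$ vanishes exactly when $SH(\,\cdot\,;\Lambda)$ does, and it suffices to treat the latter.

**The manifold.** In a sufficiently ample linear system on an abelian threefold, choose a surface whose only singularities are two ordinary double points. Let $M$ be a nearby smooth member, with the restricted Kähler form $\omega$. This form is aspherical, because it is pulled back from a torus. The two vanishing cycles are disjoint Lagrangian spheres.

The complement of the zero section in $T^*S^2$ is symplectomorphic to $(\mathbb C^2\setminus0)/\pm1$. Write $w_j=\sqrt{2A_j}\,e^{i\varphi_j}$, so that the form is $\sum dA_j\wedge d\varphi_j$. Put
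$$h=\tfrac12(A_1+A_2),\qquad\mu=\tfrac12(A_2-A_1),$$
and set $h=0$ on the zero section. Choose $r>0$ so small that:

- $\{h<3r\}$ is a Weinstein neighbourhood of the first sphere, disjoint from the second;
- the ball of radius $6\sqrt r$ in $\mathbb C^2$ has a symplectic embedding $\iota$ into $M$ with displaceable image.

For a closed set $Z\subset[-r,r]$, put $K_Z=\{h=r,\ \mu\in Z\}$. The set $L=K_{\{0\}}$ is Polterovich's torus. Its non-displaceability in $T^*S^2$ is due to Albers–Frauenfelder [AF]; see [Su2] for closed four-manifolds.

**Lemma 6.** *$SH(K_Z,\omega;\Lambda)\neq0$ if and only if $0\in Z$.*

*Proof.* Let $\vartheta$ be nondecreasing, equal to the identity near $r$, and constant near $0$ and near $3r$. Let $\chi$ be compactly supported in $(0,3r)$ and equal to $1$ near $r$. The functions $\vartheta(h)$ and $\chi(h)\mu$ extend smoothly to $M$ and Poisson commute. So (c) applies to all the sets below.

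The map $(w_1,w_2)\mapsto(-w_2,w_1)$ is generated by a Hermitian quadratic form $q$, which Poisson commutes with $h$. The time-one map of $\chi(h)q$ therefore sends $K_Z$ to $K_{-Z}$. If $0\notin Z$, then $K_Z$ is a disjoint union of two displaceable sets. Its cohomology vanishes by (b) and (c).

The hypersurface $K_{[-r,r]}=\{h=r\}$ divides $M$ into two domains $M_\pm$, each containing a Lagrangian sphere. These spheres bound no nonconstant holomorphic discs, by asphericity. By (d), both $SH(M_\pm;\Lambda)$ are nonzero.

If $SH(K_{[-r,r]};\Lambda)$ vanished, then (a) and (c) would split $QH(M)$ as a product of two nonzero algebras. But $QH(M)$ is $H^*(M;\Lambda)$ with the cup product, which has no idempotents other than $0$ and $1$. So $SH(K_{[-r,r]};\Lambda)\ne0$.

For $0<\delta<r$, cover $K_{[-r,r]}$ by $K_{[-\delta,\delta]}$ and $K_{\{|\mu|\ge\delta\}}$. The second set and the intersection have zero cohomology. By (c) and (1), $K_{[-\delta,\delta]}$ is heavy. Letting $\delta\to0$ in the definition of heaviness shows that $L$ is heavy. Hence every $K_Z$ with $0\in Z$ is heavy, and (1) finishes the proof. ∎

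**Proof of Theorem D(1).** On $\{|\mu|<h<3r\}$ we have action-angle coordinates with
$$\omega=dh\wedge d\theta_1+d\mu\wedge d\theta_2,\qquad\theta_1=\varphi_1+\varphi_2,\quad\theta_2=\varphi_2-\varphi_1 .$$
Let $g(h,\mu)$ be compactly supported in this region and equal to $1$ near $\{r\}\times[0,r/2]$. For small $\delta\in(0,r/2)$ and $\tau\in[0,1]$, the formula
$$\phi_\tau(h,\mu,\theta)=(h,\ \mu-\tau\delta g,\ \theta)$$
defines a diffeomorphism of $M$. Put
$$\omega_\tau=\phi_\tau^*\omega=\omega-\tau\delta\,dg\wedge d\theta_2 .$$
These forms are aspherical, and for small $\delta$ they tame a common $J$. They agree near $K=K_{\delta Z}$, and $\phi_\tau(K)=K_{\delta(Z-\tau)}$. By Lemma 6, $SH(K,\omega_\tau;\Lambda)\neq0$ exactly when $\tau\in Z$. ∎

**Proof of Theorem D(2).** On $\{w_2\ne0,\ h<3r\}$ define
$$j(w)=(z_1,z_2)=\Big(w_1\frac{\bar w_2}{|w_2|},\ \sqrt{2h}\,\frac{w_2^2}{|w_2|^2}\Big).$$
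The action-angle pairs of $z_1$ and $z_2$ are $(A_1,\varphi_1-\varphi_2)$ and $(h,2\varphi_2)$. So $j$ is a symplectomorphism onto $\{|z_1|^2<2|z_2|^2<12r\}$.

This image is the product of the circle $\arg z_2$ with an open convex set in the coordinates $(z_1,|z_2|)\in\mathbb R^3$. The torus $L$ corresponds to $\{|z_1|^2=|z_2|^2=2r\}$. Hence the circle $\Gamma=j^{-1}\{z_1=0,\ |z_2|^2=2r\}$ has a closed tubular neighbourhood $N\cong S^1\times D^3$ in the domain of $j$ with $L\subset U:=\operatorname{int}N$.

The map
$$\Theta(z_1,z_2)=\Big(z_1\frac{\bar z_2}{|z_2|},\ \sqrt{|z_1|^2+|z_2|^2}\,\frac{z_2}{|z_2|}\Big)$$
is a symplectic embedding of $\{z_2\neq0\}$, as one checks in action-angle coordinates. It fixes $j(\Gamma)$ pointwise, and it changes the normal framing by the generator of $\pi_1SO(3)=\mathbb Z/2$.

We now have three orientation-preserving embeddings of $N$ in $M$: the inclusion, $\iota j$, and $\iota\Theta j$. Their core circles are contractible, hence isotopic in the four-manifold $M$. The last two embeddings realize both framings of their common core. By uniqueness of tubular neighbourhoods and isotopy extension, one of them is the restriction of a diffeomorphism $\phi$ isotopic to the identity.

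The form $\phi^*\omega$ is aspherical and equals $\omega$ on $U$. The torus $\phi(L)$ lies in the image of $\iota$, so it is displaceable. Hence $SH(L,\phi^*\omega;\Lambda)=0$, whereas $SH(L,\omega;\Lambda)\ne0$ by Lemma 6.

It remains to check comparability. Let $v$ be a disc in the Weinstein neighbourhood bounded by $\Gamma$, oriented so that $\varphi_2$ increases along $\Gamma$. Off the zero section, any primitive of $\omega$ on this neighbourhood differs from $\sum A_jd\varphi_j$ by an exact form, since $H^1(\mathbb{RP}^3;\mathbb R)=0$. Along $\Gamma$ we have $A_1=0$ and $A_2=2r$, and $\varphi_2$ runs from $0$ to $\pi$. So
$$\int v^*\omega=2\pi r .$$

The circle $\phi(\Gamma)$ bounds a flat disc of radius $\sqrt{2r}$ in the Darboux ball. By asphericity,
$$\int v^*\phi^*\omega=2\pi r .$$

Every loop in $U$ is homotopic in $U$ to a multiple of $\Gamma$, and both forms vanish on spheres. So every disc with boundary in $U$ has the same area for both forms. By Lemma 1, they are $U$-comparable. ∎
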